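# Separating Tests from Transformers in Recursive Herbrand Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For programs over uninterpreted operators, with loops and disequality guards, one can decide whether a positive Boolean combination of equalities holds at a program point. We determine how far this extends to recursive procedures. We divide procedures into producers, which have no parameters, consumers, which have no results, and transformers, which have both. We prove that verification is decidable if transformers perform no tests, while producers and consumers may test freely and all three kinds may be recursive. Once transformers may test, the problem is undecidable, even if each has a single parameter, or each a single result. Our invariants are finite unions of solution sets of two-sided linear equations over the group ring of a polycyclic group. As an application, we decide disjunctive assertions for flow graphs with recursion, global and local variables, arbitrary assignments, and disequality guards in the main procedure.

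## 1 Introduction

A Herbrand program computes with uninterpreted operators: its values are terms, and two values are equal when they are the same term. Such equalities hold under every interpretation of the operators, which makes them the basis of global value numbering [6,10]. For programs without procedures, Müller-Olm, Rüthing and Seidl [14] decide any assertion built from equalities by $\wedge$ and $\vee$, even when the program contains guards $s\neq t$. They also show that guards $s=t$ make the problem undecidable. What remains of their algorithm when procedures may be recursive? Consider the following nondeterministic procedure.

$$
\begin{aligned}
\mathit{Wrap}(x,y,z,c) &::= \mathsf{return}\ (x,y,z)\\
\mathit{Wrap}(x,y,z,c) &::= (u,v,w)\leftarrow \mathit{Wrap}(f(x,c),y,z,c);\ \mathsf{return}\ (u,f(v,c),f(w,c))
\end{aligned}
$$

If $x=y\vee x=z$ holds on entry, then $u=v\vee u=w$ holds of the result. A caller that has checked $u\neq v$ may therefore replace $w$ by $u$.

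There are three obstacles to finding such facts automatically. First, the equalities at the inner calls involve terms of unbounded depth, so they cannot be tabulated. Second, the natural summaries of procedures are equations in second-order variables, and second-order unification is undecidable. Third, disjunctions and guards require case distinctions, which must stay finite under recursion.

We treat a guard as a call to a procedure that takes parameters and returns nothing. The boundary of decidability can then be read off the types of the procedures.

| kind | parameters | results | may call |
|---|---|---|---|
| producer | no | any | anything |
| consumer | yes | no | anything |
| transformer | yes | yes | producers and transformers |

Programs that respect this table have a decidable verification problem. If transformers may also contain guards, they do not. For the positive result we represent the effect of a run by a matrix over a noncommutative ring. A procedure call multiplies this matrix on both sides, and we choose the ring so that two-sided linear equations obey a finite basis theorem.

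We define the programs in Section 2 and study their matrices in Section 3. We prove decidability in Section 4 (Theorem 14) and undecidability in Section 5 (Theorem 16). Section 6 translates the results to flow graphs.

### 1.1 Related work

The closest result is that of [14], which has disjunctions and guards but no procedures. The interprocedural analyses have no disjunctive assertions, and restrict the program or the equalities. Müller-Olm, Seidl and Steffen [16] treat Herbrand constants and side-effect-free functions. Gulwani and Tiwari [7] treat unary operators, and Godoy and Tiwari [5] restrict the control structure. Schulze Frielinghaus, Petter and Seidl [20] allow assignments that mention at most one variable, and record the general case as open. Mathur, Madhusudan and Viswanathan [11] allow both kinds of guard, but require a semantic condition, coherence, which limits the recomputation of terms.

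Our proof combines several established ideas. Linear equations on matrices summarize procedures in the analysis of affine programs [15]. Harju and Karhumäki [9] brought division rings into automata theory, and Worrell [23] used Ore domains for the same purpose. The ring we need comes from two facts on polycyclic groups: their group rings are Noetherian, by Hall [8], and they may contain free monoids, by Rosenblatt [17]. Finite unions of subspaces form the linear Zariski topology of Bell and Smertnig [2], of which we use a two-sided variant. Searching in parallel for a counterexample and for an invariant supplied by a basis theorem is the method of [3,21].

On the negative side, Schmitz and Zetzsche [18] prove that coverability is undecidable for pushdown vector addition systems with resets. A resettable counter can be stored as the difference of two numerals, so their theorem already gives undecidability for programs of unrestricted arity. Section 5 adds the bounds on parameters and results. It uses the familiar device of counting the tokens lost by resets [1,4].

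## 2 Herbrand programs

Fix a finite signature $\Sigma$ with at least one constant, and let $T$ be its set of ground terms.

**Definition 1.** A *program* is a finite set of *procedures* and *rules*. Each procedure has a type $m\to n$, meaning $m$ parameters and $n$ results. A rule has the form

$$P(\bar x)\ ::=\ \bar y_1\leftarrow Q_1(\bar t_1);\ \dots;\ \bar y_k\leftarrow Q_k(\bar t_k);\ \mathsf{return}\ \bar r .$$

The variables $\bar x,\bar y_1,\dots,\bar y_k$ are distinct, each term uses only variables bound to its left, and the tuples have the lengths required by the types. There is one built-in procedure $\mathit{neq}:2\to0$. We write $\mathsf{assume}\ s\neq t$ for the call $\mathit{neq}(s,t)$, and call it a *guard*.

The semantics is the least family of relations $[\![P]\!]\subseteq T^m\times T^n$ that is closed under the rules, where $\mathit{neq}$ succeeds exactly on pairs of distinct terms. Thus calls are by value, and each call makes its own choice of rule. For example, the rules

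$$\mathit{Any}()\ ::=\ y_1\leftarrow \mathit{Any}();\dots;y_r\leftarrow \mathit{Any}();\ \mathsf{return}\ f(y_1,\dots,y_r),$$

one for each $f\in\Sigma$ of arity $r$, define a procedure that can return every ground term.

**Definition 2.** A procedure of type $m\to n$ is a *producer* if $m=0$, a *consumer* if $m>0$ and $n=0$, and a *transformer* otherwise. A program is *separated* if no transformer calls a consumer.

Since $\mathit{neq}$ is a consumer, the transformers of a separated program contain no guards.

The *emptiness problem* asks whether $[\![P]\!]=\emptyset$ for a given producer $P$. It captures verification. Call a formula *positive* if it is built from equations by $\wedge$ and $\vee$. The negation of a positive formula $\varphi$ is a disjunction of conjunctions of disequations. Give a new producer one rule for each disjunct, which calls $P$ and then assumes these disequations. This producer is empty exactly when all results of $P$ satisfy $\varphi$, and adding it keeps a program separated.

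### 2.1 Elementary rules

A *tuple* $\sigma:m\to n$ is a list of $n$ terms over $x_1,\dots,x_m$. We write $t\sigma$ for the result of substituting the components of $\sigma$ into the term $t$, and likewise $\tau\sigma$ for a tuple $\tau$. We put

$$\sigma\otimes j=(\sigma_1,\dots,\sigma_n,x_{m+1},\dots,x_{m+j})\ :\ m+j\to n+j .$$

A *constraint* $c$ of arity $n$ is a finite set of pairs of terms over $x_1,\dots,x_n$. It *holds* at a ground tuple $a:0\to n$ if $sa\neq ta$ for all $(s,t)\in c$.

An *elementary program* has *value names* $P,Q,R$, each with a type, and *test names* $K,L,L'$, each with an arity. Its rules are well-typed instances of those in Figure 1. They inductively define a set $S_P$ of tuples for each value name, and a set $C_K$ of constraints for each test name.

| | rule | meaning |
|---|---|---|
| (const) | $P\supseteq\sigma$ | $\sigma\in S_P$ |
| (seq) | $P\supseteq R\circ Q$ | if $\tau\in S_R$ and $\sigma\in S_Q$ then $\tau\sigma\in S_P$ |
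| (frame) | $P\supseteq Q\otimes j$ | if $\sigma\in S_Q$ then $\sigma\otimes j\in S_P$ |
| (filter) | $P\supseteq Q\upharpoonright K$, with $Q:0\to n$ | if $\sigma\in S_Q$ and some $c\in C_K$ holds at $\sigma$ then $\sigma\in S_P$ |
| (true) | $K\supseteq\top$ | $\emptyset\in C_K$ |
| (guard) | $K\supseteq (x_1\neq x_2)$ | $\{(x_1,x_2)\}\in C_K$ |
| (and) | $K\supseteq L\wedge L'$ | if $c\in C_L$ and $c'\in C_{L'}$ then $c\cup c'\in C_K$ |
| (pre) | $K\supseteq L\circ Q$ | if $c\in C_L$ and $\sigma\in S_Q$ then $c\sigma\in C_K$ |

*Figure 1. Elementary rules*

Separation appears here as the side condition of (filter): only ground tuples are filtered.

**Proposition 3 (Elementary form).** *From a separated program one can compute an elementary program in which every producer or transformer $P$ is a value name, and*

$$[\![P]\!]=\{(a,\sigma a)\mid a\in T^m,\ \sigma\in S_P\}.$$

The proof is in the Appendix. In particular, a producer $P$ is empty exactly when $S_P=\emptyset$.

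## 3 Terms as matrices

Let $A$ be the alphabet with a letter $f$ for each $f\in\Sigma$, and a letter $f_i$ for each argument position $i$ of $f$. Number its letters $0,\dots,|A|-1$. Let $\lambda$ be the larger root of

$$\lambda^2-(|A|+2)\lambda+1=0 .$$

Then $\lambda$ is irrational, $\lambda>|A|$, and $\lambda$ is a unit of the ring $\mathbb Z[\lambda]=\mathbb Z\oplus\mathbb Z\lambda$. Let $G$ be the group, under composition, of the maps

$$z\mapsto\lambda^k z+\beta\qquad(k\in\mathbb Z,\ \beta\in\mathbb Z[\lambda]).$$

We identify the letter numbered $d$ with the map $z\mapsto\lambda z+d$. Put $\Lambda=\mathbb Q[G]$ and $\Lambda^e=\Lambda\otimes_{\mathbb Q}\Lambda^{\mathrm{op}}$.

We use two standard facts, in which "Noetherian" means on both sides [12, Chapters 1 and 2]. A skew Laurent extension $R[t^{\pm1};\alpha]$ of a Noetherian domain $R$ by an automorphism $\alpha$ is a Noetherian domain. A Noetherian domain is a left and right Ore domain, and so has a division ring of fractions.

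**Lemma 4.**

1. *Distinct words over $A$ are distinct elements of $G$.*
2. *The rings $\Lambda$ and $\Lambda^e$ are Noetherian domains with computable arithmetic.*
3. *The rank of a matrix over $\Lambda$, taken over the division ring of fractions $D$ of $\Lambda$, is computable.*

*Proof.* (1) The word $d_0\cdots d_{k-1}$ is the map $z\mapsto\lambda^kz+\sum_j d_j\lambda^j$. This determines $k$. It also determines the digits, because $(|A|-1)\sum_{j<h}\lambda^j<\lambda^h$ for every $h$.

(2) The groups $G\cong\mathbb Z^2\rtimes\mathbb Z$ and $G\times G$ have finite subnormal series with infinite cyclic factors. Their group rings are therefore iterated skew Laurent extensions of $\mathbb Q$. The map $g\otimes h\mapsto(g,h^{-1})$ identifies $\Lambda^e$ with $\mathbb Q[G\times G]$. Elements of $G$ are triples of integers, with a computable product.

(3) Any two nonzero elements of $\Lambda$ have a nonzero common left multiple, which can be found by search. This allows Gaussian elimination without fractions. ∎

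A *matrix of type $m\to n$* is a matrix over $\Lambda$ with rows $0,\dots,n$ and columns $0,\dots,m$. With $e_0,\dots,e_m$ the unit rows, we encode a term over $x_1,\dots,x_m$ by its labelled branches:

$$[x_i]=e_i,\qquad [f(t_1,\dots,t_r)]=f\,e_0+\sum_{i=1}^r f_i\,[t_i].$$

For a tuple $\sigma:m\to n$, the matrix $[\sigma]$ has rows $e_0,[\sigma_1],\dots,[\sigma_n]$. For a matrix $Y$ we define

$$Y\otimes j=\begin{pmatrix}Y&0\\0&Y_{00}\,I_j\end{pmatrix}.$$

**Lemma 5.** *We have $[t\sigma]=[t][\sigma]$, $[\tau\sigma]=[\tau][\sigma]$ and $[\sigma\otimes j]=[\sigma]\otimes j$. Ground terms $s,t$ are equal if and only if $[s]=[t]$.*

*Proof.* The first equation follows by induction on $t$, using $e_0[\sigma]=e_0$. The second applies the first to each row, and the third holds because $[\sigma]_{00}=1$. For a ground term $t$, the element $[t]$ is the sum of the words $wf$, where $w$ is the path to a node of $t$ and $f$ is the label of that node. By Lemma 4(1), the sum determines these words, and hence $t$. ∎

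For example, the tuple returned by $\mathit{Wrap}$ after $k$ recursive calls has rows

$$g_kf\,e_0+f_1^k\,e_i+g_kf_2\,e_4\qquad(i=1,2,3),\qquad\text{where } g_k=\textstyle\sum_{j<k}f_1^j .$$

Although the terms grow, their matrices satisfy fixed linear equations, such as $Y_{11}=Y_{22}=Y_{33}$.

### 3.1 Flats

**Definition 6.** A *form* on matrices of a given type is an expression $\ell(Y)=\sum_s u_s\,Y_{i_sj_s}\,v_s$ with $u_s,v_s\in\Lambda$. Formally, it is an element of the free left $\Lambda^e$-module on the matrix positions, where $(u\otimes v)\ell=u\ell v$. A *flat* is the common zero set $V(E)$ of a set $E$ of forms. A set of matrices is *closed* if it is a finite, possibly empty, union of flats.

We write $\langle E\rangle$ for the submodule generated by $E$, and $I(F)$ for the submodule of all forms that vanish on $F$. Every flat $F$ is a $\mathbb Q$-vector space and equals $V(I(F))$. By Lemma 4(2), the module $I(F)$ is finitely generated.

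**Lemma 7.**

1. *Any intersection of closed sets is closed. Hence every set $U$ of matrices of one type has a least closed superset $\overline U$.*
2. *A $\mathbb Q$-subspace contained in a finite union of $\mathbb Q$-subspaces is contained in one of them.*
3. *The preimage of a closed set is closed under each of the maps $Y\mapsto ZY$, $Y\mapsto YZ$ and $Y\mapsto Y\otimes j$, for fixed $Z$ and $j$.*

*Proof.* (1) Finite intersections are closed, since $V(E)\cap V(E')=V(E\cup E')$. So it suffices to show that descending chains of closed sets stabilize. Descending chains of flats do, because the module of forms is Noetherian.

Suppose that some flat contains an infinite chain $X_0\supsetneq X_1\supsetneq\cdots$ of closed sets, and choose a minimal such flat $F$. Then $X_1$ is a finite union of flats $F_l\subsetneq F$. By minimality each chain $(X_i\cap F_l)_i$ stabilizes, and hence so does $(X_i)_i$, a contradiction. The whole space is the flat $V(\emptyset)$, so the claim follows.

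(2) A vector space over an infinite field is not a finite union of proper subspaces.

(3) Each entry of the image is a form in $Y$, and substituting forms into a form gives a form. ∎

For sets of matrices of composable types, let $U'U=\{ZY\mid Z\in U',\,Y\in U\}$.

**Lemma 8 (Products).** *Suppose $U'U\subseteq F_1\cup\dots\cup F_r$, where the $F_l$ are flats. For all flats $F'\subseteq\overline{U'}$ and $F\subseteq\overline U$ there is an $l$ with $F'F\subseteq F_l$.*

*Proof.* Put $X=F_1\cup\dots\cup F_r$. For $Z\in U'$, the set $\{Y\mid ZY\in X\}$ is closed and contains $U$, so it contains $\overline U$. Therefore, for $Y\in\overline U$, the closed set $\{Z\mid ZY\in X\}$ contains $U'$, and so contains $\overline{U'}$. Thus $F'F\subseteq X$.

For each $Y\in F$, the subspace $F'Y$ lies in a single $F_l$, by Lemma 7(2). So $F$ is covered by the subspaces $\{Y\in F\mid F'Y\subseteq F_l\}$. By Lemma 7(2) again, it equals one of them. ∎

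## 4 Decidability

We will show that emptiness always has a finite certificate, consisting of one closed set for each name. The main difficulty is to certify the inclusion $F'F\subseteq F_l$ of Lemma 8, which is a bilinear statement. We reduce it to linear statements about $F'$ and $F$ separately.

Given a form $\ell=\sum_s u_sY_{i_sj_s}v_s$, expand its value on a product:

$$\ell(ZY)=\sum_{s,k}(u_sZ_{i_sk})(Y_{kj_s}v_s)=p(Z)\,q(Y).$$

Here $p$ is a row of forms in $Z$ and $q$ is a column of forms in $Y$, of a common length $h$.

**Definition 9.** The form $\ell$ *splits* over $(E',E)$ if there are matrices $B$ and $C$ over $\Lambda$, with $h$ rows and $h$ columns respectively, such that

- $CB=0$ and $\operatorname{rank}B+\operatorname{rank}C=h$;
- every entry of $pB$ lies in $\langle E'\rangle$, and every entry of $Cq$ lies in $\langle E\rangle$.

We allow $B$ to have no columns and $C$ to have no rows. We write $(E',E)\vdash E''$ if every form in $E''$ splits over $(E',E)$, and $E\vdash E''$ if $E''\subseteq\langle E\rangle$.

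On finite sets of forms both relations are recursively enumerable. Membership in a submodule is witnessed by its coefficients, and ranks are computable by Lemma 4(3).

**Lemma 10 (Splitting).**

1. *If $(E',E)\vdash E''$, then $V(E')V(E)\subseteq V(E'')$.*
2. *If $\langle E'\rangle=I(F')$, $\langle E\rangle=I(F)$ and $F'F\subseteq V(E'')$, then $(E',E)\vdash E''$.*

*Proof.* Fix $\ell\in E''$, with $p$, $q$ and $h$ as above.

(1) Let $Z\in V(E')$ and $Y\in V(E)$. The kernel of $C$ in the right vector space $D^h$ contains the column space of $B$. The two have the same dimension, so they coincide. Since $Cq(Y)=0$, we have $q(Y)=Bz$ for a column $z$ over $D$. Then $\ell(ZY)=p(Z)Bz=0$.

(2) Let $W\subseteq D^h$ be the right subspace spanned by the columns $q(Y)$ with $Y\in F$. Choose a basis of $W$ among these columns, and let it form the matrix $B$. The rows that annihilate $W$ form a left vector space of dimension $h-\dim W$. Choose a basis of it, and clear denominators on the left to obtain the rows of a matrix $C$ over $\Lambda$. The first condition of Definition 9 then holds.

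The entries of $Cq$ vanish on $F$ by the choice of $C$, so they lie in $I(F)$. For $Z\in F'$, each entry of $p(Z)B$ is $\ell(ZY)$ for some $Y\in F$, which is zero. So the entries of $pB$ lie in $I(F')$. ∎

**Definition 11.** A *certificate* for an elementary program assigns to each name $N$ a finite collection $\mathcal E_N$ of finite sets of forms, subject to the conditions in Figure 2. For a value name the forms are on matrices of its type. For a test name of arity $n$ they are on columns, that is, on matrices of type $0\to n$. We put $X_N=\bigcup_{E\in\mathcal E_N}V(E)$.

| rule | condition |
|---|---|
| $P\supseteq\sigma$ | $[\sigma]\in X_P$ |
| $P\supseteq R\circ Q$ | for all $E'\in\mathcal E_R$, $E\in\mathcal E_Q$, some $E''\in\mathcal E_P$ has $(E',E)\vdash E''$ |
| $P\supseteq Q\otimes j$ | for all $E\in\mathcal E_Q$, some $E''\in\mathcal E_P$ has $E\vdash\{\ell(Y\otimes j)\mid\ell\in E''\}$ |
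| $P\supseteq Q\upharpoonright K$ | for all $E\in\mathcal E_Q$, some $E''\in\mathcal E_P\cup\mathcal E_K$ has $E\vdash E''$ |
| $K\supseteq\top$ | $\mathcal E_K=\emptyset$ |
| $K\supseteq(x_1\neq x_2)$ | all $E\in\mathcal E_K$ have $E\vdash\{Y_{10}-Y_{20}\}$ |
| $K\supseteq L\wedge L'$ | for all $E\in\mathcal E_K$, some $E''\in\mathcal E_L\cup\mathcal E_{L'}$ has $E\vdash E''$ |
| $K\supseteq L\circ Q$ | for all $E'\in\mathcal E_Q$, $E\in\mathcal E_K$, some $E''\in\mathcal E_L$ has $(E',E)\vdash E''$ |

*Figure 2. Conditions on a certificate*

The set $X_P$ is meant to contain all effects of $P$, while $X_K$ is meant to contain only inputs on which $K$ fails. To state this, say that a column $v$ *refutes* a constraint $c$ if $[s]v=[t]v$ for some $(s,t)\in c$. Lemma 5 gives two facts:

- (R1) for a ground tuple $a$, the column $[a]$ refutes $c$ exactly when $c$ does not hold at $a$;
- (R2) $v$ refutes $c\sigma$ exactly when $[\sigma]v$ refutes $c$.

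**Lemma 12 (Soundness).** *For any certificate, $\sigma\in S_P$ implies $[\sigma]\in X_P$, and $c\in C_K$ implies that every $v\in X_K$ refutes $c$.*

*Proof.* By simultaneous induction on the derivations of $\sigma\in S_P$ and $c\in C_K$. We use that $E\vdash E''$ implies $V(E)\subseteq V(E'')$.

- *(const), (true), (guard).* These are immediate from the conditions.
- *(seq).* Lemma 10(1) gives $X_RX_Q\subseteq X_P$, and $[\tau\sigma]=[\tau][\sigma]$.
- *(frame).* The condition gives $X_Q\otimes j\subseteq X_P$, and $[\sigma\otimes j]=[\sigma]\otimes j$.
- *(filter).* Let $c\in C_K$ hold at $\sigma\in S_Q$. Then $[\sigma]\in X_Q\subseteq X_P\cup X_K$. By (R1) and the induction hypothesis for $c$, we have $[\sigma]\notin X_K$.
- *(and).* We have $X_K\subseteq X_L\cup X_{L'}$, and a column that refutes $c$ or $c'$ refutes $c\cup c'$.
- *(pre).* Lemma 10(1) gives $X_QX_K\subseteq X_L$. So for $v\in X_K$ the column $[\sigma]v$ refutes $c$, and (R2) applies. ∎

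**Lemma 13 (Completeness).** *Every elementary program has a certificate in which $\mathcal E_P=\emptyset$ for each value name $P$ with $S_P=\emptyset$.*

*Proof.* Define

$$U_P=\{[\sigma]\mid\sigma\in S_P\},\qquad W_K=\{v\mid v\text{ refutes every }c\in C_K\}.$$

The columns that refute a single constraint form a closed set. Hence $W_K$ is closed, by Lemma 7(1).

Write each $\overline{U_P}$ and each $W_K$ as a finite union of flats. For each of these flats $F$, put a finite generating set of $I(F)$ into $\mathcal E_P$ or $\mathcal E_K$, respectively. Then $X_P=\overline{U_P}$ and $X_K=W_K$. If $S_P$ is empty then so is $\mathcal E_P$, because every flat contains $0$.

For these generating sets, $V(E)\subseteq V(E'')$ implies $E\vdash E''$. We check the conditions.

- *(const).* We have $[\sigma]\in U_P$.
- *(seq).* We have $U_RU_Q\subseteq\overline{U_P}$. Apply Lemma 8 and then Lemma 10(2).
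- *(frame).* From $U_Q\otimes j\subseteq U_P$ and Lemma 7(3) we get $X_Q\otimes j\subseteq X_P$. For $E\in\mathcal E_Q$, the subspace $V(E)\otimes j$ lies in some $V(E'')$ with $E''\in\mathcal E_P$, by Lemma 7(2). For $\ell\in E''$, the form $\ell(Y\otimes j)$ then vanishes on $V(E)$, and so lies in $\langle E\rangle$.
- *(filter).* By (R1) we have $U_Q\subseteq U_P\cup W_K$. Hence $X_Q\subseteq X_P\cup X_K$, and Lemma 7(2) applies.
- *(true).* No column refutes the empty constraint, so $W_K=\emptyset$.
- *(guard).* Every column in $W_K$ satisfies $Y_{10}=Y_{20}$.
- *(and).* If $v$ refutes neither $c\in C_L$ nor $c'\in C_{L'}$, then it does not refute $c\cup c'\in C_K$. So $W_K\subseteq W_L\cup W_{L'}$, and Lemma 7(2) applies.
- *(pre).* By (R2) we have $U_QW_K\subseteq W_L$. Apply Lemma 8 and then Lemma 10(2). ∎

The certificate of Lemma 13 was not constructed effectively, but it can be found by search.

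**Theorem 14.** *Emptiness is decidable for separated programs. Hence it is decidable whether all results of a producer in a separated program satisfy a given positive formula.*

*Proof.* Pass to an elementary program by Proposition 3. Run two searches in parallel: one for a derivation of an element of $S_P$, and one for a certificate with $\mathcal E_P=\emptyset$. The second search is effective because the conditions of Figure 2 are recursively enumerable.

If $S_P\neq\emptyset$, the first search succeeds, and the second cannot, by Lemma 12. If $S_P=\emptyset$, the first cannot succeed, and the second does, by Lemma 13. The claim on positive formulas follows by the reduction in Section 2. ∎

The proof gives no upper bound on the running time. No primitive recursive bound is possible: producers alone can simulate counters with resets, by the encoding of the next section, and control-state reachability for these is Ackermann-hard [19].

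## 5 Undecidability for guarded transformers

We now drop separation. Let $\Sigma=\{0,\mathsf s\}$, and identify $\mathsf s^k(0)$ with the number $k$.

A two-counter machine has finitely many transitions $(q,o,q')$, where $o$ is $\mathsf{inc}_c$, $\mathsf{dec}_c$ or $\mathsf{zero}_c$ for $c\in\{1,2\}$. It *accepts* if it can go from $(q_0,0,0)$ to $(q_f,0,0)$. Acceptance is $\Sigma^0_1$-complete [13].

We simulate the machine on six numerals $v=(a_1,b_1,a_2,b_2,i,d)$, all initially $0$. Counter $c$ is stored as $a_c-b_c$, while $i$ and $d$ count all increments and all decrements. Each operation $o$ has a guard $\gamma_o$ and an update $o(v)$.

| $o$ | guard $\gamma_o$ | update |
|---|---|---|
| $\mathsf{inc}_c$ | none | $a_c:=\mathsf s\,a_c,\ \ i:=\mathsf s\,i$ |
| $\mathsf{dec}_c$ | $a_c\neq b_c$ | $b_c:=\mathsf s\,b_c,\ \ d:=\mathsf s\,d$ |
| $\mathsf{zero}_c$ | none | $b_c:=a_c$ |

A *lossy run* is a path of transitions from $q_0$ along which all these guards hold.

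**Lemma 15.** *Every lossy run ends with $d\le i$. The machine accepts if and only if some lossy run ends in $q_f$ with $d=i$.*

*Proof.* By induction along the run, $a_c\ge b_c$ and

$$i-d=(a_1-b_1)+(a_2-b_2)+\delta,$$

where $\delta\ge0$ is the sum of the counter values erased by $\mathsf{zero}$ steps. So $d=i$ exactly when both counters are zero and every $\mathsf{zero}$ step acted on a zero counter. The lossy runs to $q_f$ with this property are the accepting runs. ∎

It remains to test $d=i$ using only disequalities. Recursion supplies enough of them to exclude every other value.

**Theorem 16.** *Emptiness is $\Pi^0_1$-complete for programs over $\{0,\mathsf s\}$. This holds even if each rule has at most one call besides its guards, and either*

1. *every transformer has one parameter, or*
2. *every transformer has one result.*

*Proof.* Nonemptiness is witnessed by a derivation, so emptiness is in $\Pi^0_1$. In each case we build a program in which $\mathit{Main}$ is nonempty exactly when the machine accepts. A part in square brackets is present only if $o$ is an increment.

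(1) Take the rules below, with one instance of the second for each transition $(q,o,q')$.

$$
\begin{aligned}
\mathit{Sim}_{q_0}(p)&::=\mathsf{return}\ (0,0,0,0,0,0)\\
\mathit{Sim}_{q'}(p)&::=v\leftarrow \mathit{Sim}_q(p);\ \mathsf{assume}\ \gamma_o;\ [\mathsf{assume}\ i\neq p;]\ \mathsf{return}\ o(v)\\
\mathit{Check}(p)&::=v\leftarrow \mathit{Sim}_{q_f}(p);\ \mathsf{return}\ (i,d)\\
\mathit{Check}(p)&::=(i,d)\leftarrow \mathit{Check}(\mathsf s\,p);\ \mathsf{assume}\ i\neq\mathsf s\,d;\ \mathsf{return}\ (i,\mathsf s\,d)\\
\mathit{Main}()&::=(i,d)\leftarrow \mathit{Check}(0);\ \mathsf{return}\ ()
\end{aligned}
$$

The call $\mathit{Sim}_q(p)$ returns exactly the final tuples of the lossy runs to $q$ with $i\le p$. Suppose a derivation for $\mathit{Check}(0)$ uses the recursive rule $M$ times. It then calls $\mathit{Sim}_{q_f}(M)$ and obtains values with $0\le i-d\le M$. Its remaining guards are $i\neq d+1,\dots,i\neq d+M$, and these hold exactly when $i=d$. Since $M$ is arbitrary, Lemma 15 gives the claim.

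(2) Take the rules below, with one instance of the second for each transition $(q,o,q')$.

$$
\begin{aligned}
\mathit{Run}_{q_f}(v)&::=\mathsf{return}\ d\\
\mathit{Run}_q(v)&::=\mathsf{assume}\ \gamma_o;\ r\leftarrow \mathit{Run}_{q'}(o(v));\ [\mathsf{assume}\ r\neq i;]\ \mathsf{return}\ r\\
\mathit{Main}()&::=r\leftarrow \mathit{Run}_{q_0}(0,0,0,0,0,0);\ \mathsf{return}\ ()
\end{aligned}
$$

Ignoring the bracketed guards, derivations correspond to lossy runs to $q_f$. Let $i^*$ and $d^*$ be the final values of $i$ and $d$ in such a run. Every call returns $d^*$, and the increments take place at $i=0,\dots,i^*-1$. The bracketed guards therefore say that $d^*\ge i^*$. By Lemma 15, this means $d^*=i^*$. ∎

We do not know whether the two restrictions can be imposed together, that is, whether guarded transformers of type $1\to1$ already give undecidability.

## 6 Flow-graph translation

A *flow-graph program* has global variables $\bar g$, local variables $\bar z$, and finitely many procedures. Each procedure $p$ is a finite graph with an entry and an exit. Its edges are labelled by

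$$x:=t,\qquad x:=\,?,\qquad \mathsf{assume}\ s\neq t,\qquad\text{or}\qquad\mathsf{call}\ p'.$$

A call starts $p'$ with the current globals and arbitrary locals. On return the new globals are kept, and the locals of the caller are restored. Execution begins in an arbitrary state at the entry of a procedure $\mathit{main}$, which is never called. A formula is *valid* at a point if it holds in every state that reaches that point.

**Theorem 17.** *Validity of positive formulas is decidable for flow-graph programs whose guards all lie in $\mathit{main}$.*

*Proof.* We follow the functional approach of Sharir and Pnueli [22]. For each point $u$ we introduce a producer $\mathit{Reach}_u()$, which returns the states that reach $u$. For each point $u$ outside $\mathit{main}$ we introduce a procedure $\mathit{Eff}_u(\bar g)$. It returns the states at $u$ within an invocation of the enclosing procedure that began with globals $\bar g$.

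Write $\bar z\leftarrow\mathit{Any}$ for one call of $\mathit{Any}$ per variable. The rules for entries are as follows, with one instance of the last for each edge from $u$ labelled $\mathsf{call}\ p$.

$$
\begin{aligned}
\mathit{Reach}_{\mathrm{entry}(\mathit{main})}()&::=\bar g,\bar z\leftarrow \mathit{Any};\ \mathsf{return}\ (\bar g,\bar z)\\
\mathit{Eff}_{\mathrm{entry}(p)}(\bar g)&::=\bar z\leftarrow \mathit{Any};\ \mathsf{return}\ (\bar g,\bar z)\\
\mathit{Reach}_{\mathrm{entry}(p)}()&::=(\bar g,\bar z)\leftarrow \mathit{Reach}_u();\ \bar z'\leftarrow \mathit{Any};\ \mathsf{return}\ (\bar g,\bar z')
\end{aligned}
$$

An edge from $u$ to $u'$ gives a rule for $\mathit{Reach}_{u'}$ and, outside $\mathit{main}$, a rule for $\mathit{Eff}_{u'}$. Each rule first obtains a state $(\bar g,\bar z)$ from the corresponding procedure at $u$, called with the same parameters. It then continues according to the label.

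- For $x:=t$, it returns the state with $t$ in place of $x$.
- For $x:=\,?$, it returns the state with a result of $\mathit{Any}$ in place of $x$.
- For a guard, it assumes the guard and returns the state.
- For $\mathsf{call}\ p$, it performs $(\bar g',\bar z')\leftarrow\mathit{Eff}_{\mathrm{exit}(p)}(\bar g)$ and returns $(\bar g',\bar z)$.

These procedures have the stated meanings. One inclusion follows by induction on derivations. The other follows by induction on the length of an execution, cutting it at its last step, or at the matching call if that step is a return.

Guards occur only in rules for the producers $\mathit{Reach}_u$, and there are no other consumers. So the program is separated, and Theorem 14 applies to $\mathit{Reach}_u$. ∎

For programs consisting of $\mathit{main}$ alone, this is the decidability theorem of [14]. The restriction on guards cannot be removed.

**Proposition 18.** *If guards may occur in recursive procedures, validity is undecidable, even with six global variables and no local ones.*

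*Proof.* Use the six numerals of Section 5 as globals. For each state $q$ define a procedure $\mathit{run}_q$. It chooses a transition $(q,o,q')$, executes the guard and the update of $o$, and calls $\mathit{run}_{q'}$. If $o$ is an increment, it then executes $d:=\mathsf s\,d$ and $\mathsf{assume}\ i\neq d$. The procedure $\mathit{run}_{q_f}$ may also return at once. Finally, $\mathit{main}$ sets all variables to $0$ and calls $\mathit{run}_{q_0}$.

After a lossy run with final values $i^*$ and $d^*$, the returns check that $i^*\neq d^*+1,\dots,i^*\neq d^*+i^*$. By Lemma 15, the exit of $\mathit{main}$ is reachable exactly when the machine accepts. So the equation $0=\mathsf s\,0$ is valid there exactly when it does not. ∎

## A Technical appendix: omitted proof

**Proposition 3 (Elementary form).** *From a separated program one can compute an elementary program in which every producer or transformer $P$ is a value name, and $[\![P]\!]=\{(a,\sigma a)\mid a\in T^m,\ \sigma\in S_P\}$.*

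*Proof.* We first read the rules of Figure 1 as inclusions between relations on ground tuples.

- A tuple $\sigma$ denotes its graph, and $R\circ Q$ denotes relational composition.
- $Q\otimes j$ passes its last $j$ arguments through unchanged.
- $Q\upharpoonright K$ keeps the results of $Q$ that lie in $K$.
- $\top$, $x_1\neq x_2$ and $\wedge$ have their usual meanings.
- $L\circ Q$ is the set of inputs for which some result of $Q$ lies in $L$.

Let each consumer be a test name, with the rule (guard) for $\mathit{neq}$. Consider a rule for a procedure $P$ with $m$ parameters and returned terms $\bar r$. Its calls to consumers bind no variables, so we may move them to the end. Let them be $L_1(\bar u_1),\dots,L_l(\bar u_l)$, and let the other calls be $\bar y_h\leftarrow Q_h(\bar t_h)$ for $h=1,\dots,k$.

Let $n_h$ be the number of variables in $\bar x,\bar y_1,\dots,\bar y_h$. Define expressions $H_h:m\to n_h$, which compute the values of these variables:

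$$H_0=\mathrm{id},\qquad H_h=\pi_h\circ(Q_h\otimes n_{h-1})\circ(\bar t_h,\mathrm{id})\circ H_{h-1}.$$

Here $\mathrm{id}$ is the tuple of all variables, and the permutation $\pi_h$ moves the results of $Q_h$ to the end. Define also a test of arity $n_k$:

$$K=\top\wedge(L_1\circ\bar u_1)\wedge\dots\wedge(L_l\circ\bar u_l).$$

Replace the rule by

$$
\begin{cases}
P\supseteq\bar r\circ(H_k\upharpoonright K)&\text{if $P$ is a producer,}\\
P\supseteq K\circ H_k&\text{if $P$ is a consumer,}\\
P\supseteq\bar r\circ H_k&\text{if $P$ is a transformer.}
\end{cases}
$$

In the first case $m=0$, so the side condition of (filter) is met. In the third case $l=0$, by separation. In every case the new inclusion expresses the same closure condition as the old rule. Giving a fresh name to each proper subexpression yields an elementary program, whose least relational solution agrees with $[\![\cdot]\!]$ on the original procedures.

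It remains to compare this solution with the sets $S_P$ and $C_K$. We claim that $(a,b)$ belongs to $P$ exactly when $b=\sigma a$ for some $\sigma\in S_P$, and that $a$ belongs to $K$ exactly when some $c\in C_K$ holds at $a$. Each direction is a simultaneous induction on derivations.

- For (seq), use $(\tau\sigma)a=\tau(\sigma a)$.
- For (pre), use that $c\sigma$ holds at $a$ exactly when $c$ holds at $\sigma a$.
- For (filter), the input $a$ is empty, so $\sigma a=\sigma$ and both readings test the same tuple.

The remaining cases are immediate from the definitions. ∎
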